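\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Gaussian maxima on fractal sets through Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aza\"{\i}s and Wschebor on the tail of the supremum of a smooth stationary Gaussian field over a fractal set. On a finite set, we decompose the event according to the location of the maximum. Each term is equivalent to the Gaussian measure of a Voronoi cell, uniformly in the set, and monotone convergence gives the general case. No Rice formula is used. The proof needs weaker hypotheses and gives an equivalent of the tail for every bounded parameter set.
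\end{abstract}

\section{Introduction}

Let $\{X(t):t\in\R^n\}$ be a smooth, centered, stationary Gaussian field with unit variance, and let $M_S=\sup_{t\in S}X(t)$, where $S\subset\R^n$ is bounded and non-empty. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. The notation $f\simeq g$ means that $f/g$ tends to $1$, and $f\sim g$ that $f/g$ is eventually bounded above and below by positive constants.

The study of $\P(M_S>u)$ for large $u$ goes back to Rice \cite{rice}, who considered an interval. For a sufficiently regular set of dimension $d$ it is classical (see \cite{AT,AW09,Pit}) that
\begin{equation}\label{classical}
\P(M_S>u)\simeq (const)\,u^{d-1}\varphi(u)\quad\text{as }u\to+\infty .
\end{equation}

Aza\"{\i}s and Wschebor \cite{AW} extended (\ref{classical}) to fractal sets, with $d$ the Minkowski dimension. Their proof shows that, outside a negligible event, the excursion set near $S$ has a single component, which lies between two balls of almost equal random radii. The centers are then counted by a Rice formula. The argument depends on an estimate, due to Piterbarg and to Delmas, for the second factorial moment of the number of high local maxima. The same method is used in \cite{AP}, and we know of no other proof.

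Our purpose is to prove their main theorem without these tools. A finite set $T$ carries exactly one maximizer, so that summing over its possible positions is an identity and there is no second moment to control. Given $X(t)=x$ with $x$ large, the point $t$ is the maximizer roughly when $t+X'(t)/x$ belongs to the Voronoi cell of $t$. The cells tile $\R^n$, and their probabilities add up to $W_T(x)$, where
\begin{equation}\label{wills}
W_S(x)=\frac{x^n}{(2\pi)^{n/2}}\int_{\R^n}\exp\Big(-\frac{x^2}{2}\dist(y,S)^2\Big)\,dy,\qquad x>0 .
\end{equation}
The relative error is small uniformly in $T$. We can therefore let $T$ increase to a dense subset of $S$ at a fixed level, with no discretization estimate. Apart from Gaussian regression, we only use the integrability of Gaussian suprema. The two-term expansion for sets of finite perimeter, a separate result of \cite{AW}, is not considered here.

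Several ingredients are known. The decomposition according to the maximizer is a standard way to write the density of a Gaussian maximum (see \cite{Ylv,CCK}, and \cite{TWG} for a related bound on lattices). The quotient $\tau$ in the proof of Lemma \ref{compare} is the one used by Taylor, Takemura and Adler \cite{TTA} to characterize global maximizers. The quantity $W_S(x)$ is the Wills functional of $xS/\sqrt{2\pi}$ in Hadwiger's integral form \cite{Had}. It was applied to Gaussian processes by Vitale \cite{Vit}, and is studied for non-convex sets in \cite{Mou,DGZ}. For shrinking sets $S=K/u$ with $K$ fixed, formula (\ref{general}) below amounts to the smooth case of Pickands' lemma (see \cite{Pit}). What we add is the uniform comparison of Lemma \ref{compare} and its summation over Voronoi cells.

We recall the geometric definitions. Let $\lambda_n$ be Lebesgue measure and $S^\epsilon=\{y:\dist(y,S)\le\epsilon\}$. All limits being taken as $\epsilon\to0$, the set $S$ is
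\begin{itemize}
\item Minkowski measurable in the strong sense, with dimension $d$ and content $C$, if $\lambda_n(S^\epsilon)\simeq C\epsilon^{n-d}$;
\item Minkowski measurable in the weak sense, with dimension $d$, if $\lambda_n(S^\epsilon)\sim\epsilon^{n-d}$;
\item of Minkowski dimension $d$ if $\log\lambda_n(S^\epsilon)/\log\epsilon\to n-d$.
\end{itemize}

\section{Main theorem}

Fix a closed ball $B$ containing $S$. Our hypotheses are as follows.
\begin{itemize}
\item $X$ is a centered stationary Gaussian field with $\mathcal C^2$ paths and covariance $r(h)=\E(X(0)X(h))$.
\item $\Var(X(t))=1$ and $\Var(X'(t))=I_n$.
\item $r(h)<1$ for every $h$ in $D=\{s-t:\ s,t\in B,\ s\ne t\}$.
\end{itemize}
They are implied by those of \cite{AW}, where the paths are $\mathcal C^3$ and, among other conditions, $(X(s),X(t),X'(s),X'(t))$ is non-degenerate for $s\neq t$ in $B$.

For Gaussian variables almost sure convergence implies convergence in $L^2$, so $r$ is of class $\mathcal C^4$. It is even and $r''(0)=-I_n$. Hence, as $h\to0$,
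\begin{equation}\label{taylor}
1-r(h)=\tfrac12\|h\|^2+O(\|h\|^4),\qquad -r'(h)=h+O(\|h\|^3).
\end{equation}
We shall also use the theorem of Fernique and Landau--Shepp \cite{Fer,LS}: if a centered Gaussian sequence $(Y_j)$ is almost surely bounded, then $\sup_j|Y_j|$ has finite moments of all orders.

Put $\xi=X'(0)$, a standard normal vector. For a finite set $H\subset D$ and $x>0$, define
\begin{align*}
p_H(x)&=\P\big(X(h)\le x\ \text{ for all }h\in H\ \big|\ X(0)=x\big),\\
q_H(x)&=\P\big(2\langle\xi,h\rangle\le x\|h\|^2\ \text{ for all }h\in H\big).
\end{align*}
Thus $q_H$ is obtained from $p_H$ on replacing $X(h)$ by the paraboloid $x+\langle\xi,h\rangle-x\|h\|^2/2$.

\begin{lem}\label{compare}
As $x\to+\infty$, $p_H(x)\simeq q_H(x)$ uniformly over all finite sets $H\subset D$.
\end{lem}

\emph{Proof:} We may assume that $H$ is non-empty. Regression on $X(0)$ and $\xi$ gives
$$
X(h)=r(h)X(0)-\langle r'(h),\xi\rangle+R(h),
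$$
where $X(0)$, $\xi$ and the centered Gaussian field $R$ are independent. The paths of $R$ are $\mathcal C^2$, with $R(0)=0$ and $R'(0)=0$, so that $R(h)=O(\|h\|^2)$ almost surely. The quantities
$$
c=\sup_{h\in D}\Big\|\frac{-r'(h)}{1-r(h)}-\frac{2h}{\|h\|^2}\Big\|,
\qquad
Z=\sup_{h\in D}\frac{|R(h)|}{1-r(h)}
$$
are therefore finite: use (\ref{taylor}) near $h=0$, and continuity and compactness elsewhere. Neither depends on $H$. Since $Z$ can be computed on a countable dense subset of $D$, the theorem just quoted gives $\E(Z^n)<\infty$.

Let $\rho=\|\xi\|$ and
$$
\tau=\max_{h\in H}\frac{R(h)-\langle r'(h),\xi\rangle}{1-r(h)},
\qquad
\kappa=\max_{h\in H}\frac{2\langle\xi/\rho,h\rangle}{\|h\|^2}.
$$
Then
$$
p_H(x)=\P(\tau\le x),\qquad q_H(x)=\P(\kappa\rho\le x),\qquad |\tau-\kappa\rho|\le c\rho+Z .
$$
As $\kappa$ depends only on the direction of $\xi$, the variables $\kappa,\rho,Z$ are independent. So both $p_H(x)$ and $q_H(x)$ lie between $\E\,a_-(\kappa)$ and $\E\,a_+(\kappa)$, where, for $k\in\R$,
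$$
a_-(k)=\P\big((k+c)\rho\le x-Z\big),\qquad a_+(k)=\P\big((k-c)\rho\le x+Z\big).
$$
The set $H$ has disappeared, and it suffices to show that $a_+(k)/a_-(k)\to1$ uniformly in $k$. Take $x>c^2$.

If $k\le\sqrt x$, then
$$
1\ge a_+(k)\ge a_-(k)\ge\P\big((\sqrt x+c)\rho+Z\le x\big)\longrightarrow1 .
$$

If $k>\sqrt x$, use the distribution function of $\rho$,
$$
F(z)=\frac{z^n}{(2\pi)^{n/2}}\int_{\|y\|\le1}e^{-z^2\|y\|^2/2}\,dy,\qquad z\ge 0 .
$$
Since $F(z)$ increases and $F(z)/z^n$ decreases, $F(bz)/F(z)$ lies between $1$ and $b^n$ for all $b\ge0$ and $z>0$. Conditioning on $Z$ and taking $z=x/k$, we obtain
$$
\frac{\E\big[\max(1-Z/x,0)^n\big]}{(1+c/\sqrt x)^n}
\le\frac{a_-(k)}{F(x/k)}\le\frac{a_+(k)}{F(x/k)}
\le\frac{\E\big[(1+Z/x)^n\big]}{(1-c/\sqrt x)^n}.
$$
The outer terms do not depend on $k$, and they tend to $1$ because $\E(Z^n)<\infty$. \findem

Statements 1--3 below form the main theorem of \cite{AW}.

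\begin{theo}\label{main}
Under the above hypotheses, as $u\to+\infty$,
\begin{equation}\label{general}
\P(M_S>u)\simeq W_S(u)\,\frac{\varphi(u)}{u},
\end{equation}
uniformly over all non-empty sets $S\subset B$. For a fixed set $S$, the following hold.
\begin{enumerate}
\item If $S$ is Minkowski measurable in the strong sense, with dimension $d$ and content $C$, then
$$
\P(M_S>u)\simeq\frac{C}{2^{d/2}\pi^{n/2}}\,\Gamma\Big(1+\frac{n-d}{2}\Big)\,u^{d-1}\varphi(u).
$$
\item If $S$ is Minkowski measurable in the weak sense, with dimension $d$, then
$$
\P(M_S>u)\sim u^{d-1}\varphi(u).
$$
\item If $S$ has Minkowski dimension $d$, then
$$
\log\P(M_S>u)=-\tfrac12u^2+(d-1+o(1))\log u .
$$
\end{enumerate}
\end{theo}

\emph{Proof:} \emph{Step 1: finite sets.} Let $T\subset B$ be finite and non-empty. For $t\in T$, put
$$
H_t=\{s-t:s\in T,\ s\ne t\},\qquad V_t=\{y\in\R^n:\|y-t\|=\dist(y,T)\}.
$$
Since $r<1$ on $D$, the maximum of $X$ over $T$ is almost surely attained at a single point. Summing over this point and using stationarity,
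\begin{equation}\label{exact}
\P(M_T>u)=\int_u^\infty\sum_{t\in T}p_{H_t}(x)\,\varphi(x)\,dx .
\end{equation}
The inequality $2\langle\xi,h\rangle\le x\|h\|^2$ is the same as $\|\xi/x\|\le\|\xi/x-h\|$. Hence $q_{H_t}(x)=\P(t+\xi/x\in V_t)$. The Voronoi cells $V_t$ partition $\R^n$ up to a null set, so
\begin{equation}\label{voronoi}
\sum_{t\in T}q_{H_t}(x)=\frac{x^n}{(2\pi)^{n/2}}\sum_{t\in T}\int_{V_t}e^{-x^2\|y-t\|^2/2}\,dy=W_T(x).
\end{equation}
By (\ref{voronoi}), $W_T(x)$ is non-decreasing in $x$, and by (\ref{wills}), $W_T(x)/x^n$ is non-increasing. Thus
$$
W_T(u)\le W_T(x)\le(x/u)^n\,W_T(u)\qquad\text{for }x\ge u>0 .
$$
Moreover $\int_u^\infty(x/u)^m\varphi(x)\,dx\simeq\varphi(u)/u$ for $m=0$ and for $m=n$. Applying Lemma \ref{compare} to each term of (\ref{exact}), we find a function $\eta(u)\to0$, \emph{which does not depend on $T$}, such that for large $u$
\begin{equation}\label{uniform}
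\Big|\P(M_T>u)-W_T(u)\frac{\varphi(u)}u\Big|\le\eta(u)\,W_T(u)\frac{\varphi(u)}u .
\end{equation}

\medskip
\emph{Step 2: arbitrary sets.} Fix $u$, and let $T_1\subset T_2\subset\cdots$ be finite subsets of $S$ whose union is dense in $S$. The events $\{M_{T_j}>u\}$ increase to $\{M_S>u\}$, by continuity of the paths. Also $\dist(y,T_j)$ decreases to $\dist(y,S)$, so that $W_{T_j}(u)$ increases to $W_S(u)$, which is finite since $S$ is bounded. Hence (\ref{uniform}) holds with $S$ in place of $T$. This proves (\ref{general}).

\medskip
\emph{Step 3: volumes of tubes.} Insert $e^{-z^2/2}=\int_z^\infty ve^{-v^2/2}\,dv$ in (\ref{wills}). By Fubini's theorem, (\ref{general}) becomes
\begin{equation}\label{tubes}
\P(M_S>u)\simeq\frac{u^{n-1}\varphi(u)}{(2\pi)^{n/2}}\int_0^\infty\lambda_n(S^{v/u})\,ve^{-v^2/2}\,dv .
\end{equation}
Choose in $S$ a maximal family of points at mutual distances greater than $2/u$. The closed balls of radius $1/u$ centered at these points are disjoint and contained in $S^{1/u}$, while those of radius $(v+2)/u$ cover $S^{v/u}$. Therefore
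\begin{equation}\label{doubling}
\lambda_n(S^{v/u})\le(v+2)^n\,\lambda_n(S^{1/u}).
\end{equation}

In case 1, $u^{n-d}\lambda_n(S^{v/u})\to Cv^{n-d}$ for each $v>0$, and (\ref{doubling}) allows us to apply dominated convergence. The integral in (\ref{tubes}) is then equivalent to
$$
Cu^{d-n}\int_0^\infty v^{n-d+1}e^{-v^2/2}\,dv=Cu^{d-n}\,2^{(n-d)/2}\,\Gamma\Big(1+\frac{n-d}2\Big),
$$
which gives statement 1.

For any $S$, the integral in (\ref{tubes}) is at most $(const)\,\lambda_n(S^{1/u})$ by (\ref{doubling}). It is at least $e^{-1/2}\lambda_n(S^{1/u})$, as one sees by keeping only $v\ge1$. So
$$
\P(M_S>u)\sim\lambda_n(S^{1/u})\,u^{n-1}\varphi(u),
$$
and statements 2 and 3 follow from the definitions. \findem

\section{Examples}

Formula (\ref{general}) also applies where statement 1 does not. Take $n=1$ and $B=[0,1]$. If $S\subset B$ is compact and the bounded components of $\R\setminus S$ have lengths $\ell_j$, integration in (\ref{wills}) over $S$ and over each component gives
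$$
W_S(u)=1+\frac{u\,\lambda_1(S)}{\sqrt{2\pi}}+\sum_jg(u\ell_j),\qquad g(z)=2\Phi(z/2)-1 .
$$

\begin{enumerate}
\item \textbf{The triadic Cantor set.} Here $d=\log2/\log3$, and there are $2^{k-1}$ gaps of length $3^{-k}$ for each $k\ge1$. This set is Minkowski measurable only in the weak sense, so statement 2 gives only the order of the tail. Put
$$
G(u)=u^{-d}\sum_{k\in\mathbb Z}2^{k-1}g(3^{-k}u).
$$
This function is continuous and positive, and $G(3u)=G(u)$. The terms with $k\le0$ add up to at most $1$, so $W_S(u)=u^dG(u)+O(1)$ and
$$
\P(M_S>u)\simeq G(u)\,u^{d-1}\varphi(u).
$$

\item \textbf{Grids.} Because (\ref{general}) is uniform, the set may depend on the level. For $S=\{0,1/m,\dots,1\}$ and any choice of the integer $m=m(u)\ge1$,
$$
\P(M_S>u)\simeq\big(1+m\,g(u/m)\big)\frac{\varphi(u)}u .
$$
One recovers the union bound $(m+1)\varphi(u)/u$ when $m/u\to0$, and the classical equivalent $\varphi(u)/\sqrt{2\pi}$ for the whole interval when $m/u\to\infty$.
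\end{enumerate}

\end{document}
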